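\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{pr}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
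\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\numberwithin{equation}{section}

\title{GIT characterizations of Harder--Narasimhan filtrations for arbitrary structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

There are two standard ways to single out the worst degeneration of an unstable object: the $1$-parameter subgroup of Kempf \cite{Ke} and the Harder--Narasimhan filtration \cite{HN}. Zamora's thesis \cite{Za} identifies them for torsion free sheaves. Here we identify them, weights included, for principal sheaves with any connected reductive structure group, possibly carrying a Higgs field and a tensor, in every dimension and characteristic. This uses a new parameter space. We also settle the question in Gieseker's parameter space, where the correspondence for principal bundles is true on curves and false in every higher dimension.

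\subsection*{Maximal unstability}

Gieseker's construction turns an unstable torsion free sheaf $E$ on a smooth complex projective variety into an unstable point for $\SL(V)$, where $V=H^0(E(m))$. The main result of \cite{Za} (Theorems 2.1.6 and 2.1.7, see also \cite{GSZ}) says that, for $m\gg0$, the Kempf filtration of this point generates the Harder--Narasimhan filtration of $E$. Hoskins and Kirwan \cite{HK,Ho} prove the corresponding statement for Simpson's Quot scheme, and Bruasse and Teleman \cite{BT} give a gauge-theoretic version. The thesis goes on to holomorphic pairs (but see Remark \ref{pairs}), Higgs sheaves and tensors of rank $2$, and explains why its method stops at rank $3$.

For other structure groups, Harder--Narasimhan filtrations have been obtained by different means. On curves there is Behrend's canonical reduction \cite{Be}, extended to decorated principal bundles by Halpern-Leistner and Fernandez Herrero \cite{HH}. In higher dimension, $\Theta$-stratifications give a \emph{leading term} filtration \cite{HHJ,GHZ}, which G\'omez, Fernandez Herrero and Zamora \cite{GHZ} refine by iteration. These constructions do not pass through Kempf's theorem, and the introduction of \cite{GHZ} reports that this route had not been carried through for principal bundles. So we ask:

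\medskip
\noindent\textbf{Does Kempf's theorem give the Harder--Narasimhan filtration for every structure group and every decoration?}

\subsection*{Correspondence between Kempf and Harder--Narasimhan filtrations}

Let $X$ be a smooth connected projective variety of dimension $n\geq1$ over an algebraically closed field $k$ of any characteristic, with an ample line bundle $\SO_X(1)$.

\subsubsection*{$\bullet$ Decorated sheaves}

Our \emph{decorated sheaves} (Definition \ref{decorated}) include torsion free sheaves, pairs, tensors of any rank, Higgs sheaves, principal $G$-sheaves, and combinations of these. Their Harder--Narasimhan filtration (Definition \ref{HNdef}) is defined without reference to GIT, and its weights are polynomials in $m$. It is the classical filtration for sheaves, Higgs sheaves and pairs. It gives Behrend's reduction for principal bundles on curves, and its top coefficient is the leading term filtration.

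In Section \ref{correspondence} we construct a functor $\sT$ from sheaves to vector spaces, depending on an integer $l$, whose dimension is exactly proportional to the rank. On a curve it is $\sT(E)=H^0(E(l))\oplus H^1(E(-l))$. With it, a decorated sheaf gives a point of a polarized projective variety $Y_{m,l}$, a product of a Grassmannian and projective spaces, acted on by $\SL(T)$, where $T\simeq\sT(E)$.

\begin{mainthm}\label{A}
Every decorated sheaf has a unique Harder--Narasimhan filtration. Let $\cB$ be a bounded family of torsion free sheaves with fixed Hilbert polynomial. For $l\gg m\gg0$, with $l$ divisible by a fixed integer, the following holds for all decorated sheaves of a given type whose underlying sheaf is in $\cB$. The Kempf filtration of the associated point of $Y_{m,l}$ is obtained by applying $\sT$ to the Harder--Narasimhan filtration and evaluating its weights at $m$.
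\end{mainthm}

In particular, the Hesselink stratification of $Y_{m,l}$ induces the stratification of these objects by Harder--Narasimhan weights (Corollary \ref{strata}).

\subsubsection*{$\bullet$ Principal sheaves in Gieseker's embedding}

\begin{mainthm}\label{B}
Let $G\subset\SL(W)$ be a connected reductive group. Consider the point of Gieseker's parameter space given by a principal $G$-sheaf, polarized as in \eqref{giespol}.
\begin{enumerate}
\item For $m\gg0$ its Kempf filtration comes from a parabolic reduction which is independent of $m$. It has the same leading term as the Harder--Narasimhan filtration.
\item If $X$ is a curve, this reduction is Behrend's canonical reduction.
\item For every $n\geq2$ there is a principal $\operatorname{Sp}_4$-bundle on $(\PP^1)^n$ for which it differs from the Harder--Narasimhan reduction. If $n\geq3$, neither reduction refines the other.
\end{enumerate}
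\end{mainthm}

The same argument gives the theorem of \cite{Za} in any characteristic (Remark \ref{sheaves}).

\subsection*{Conclusions}

The difference between the two parameter spaces lies in the length of a $1$-parameter subgroup. In Gieseker's space a graded piece $F$ of weight $\gamma$ contributes $P_F(m)\gamma^2$ to the squared length, while the Harder--Narasimhan filtration is governed by $\rk(F)\gamma^2$. For a bare sheaf this changes the weights but not the flag. When a structure group ties the weights together, it can change the flag too. The functor $\sT$ removes the discrepancy.

Our bounds on $m$ and $l$ are not effective. We compare our filtration with the iterated filtration of \cite{GHZ} only in its leading term.

\section{Decorated sheaves and maximal unstability}

Let $K=k(X)$, and trivialize $\SO_X(1)$ at the generic point. The letter $E$ denotes a torsion free sheaf with rank $r$, Hilbert polynomial $P$ and generic fiber $E_K$. We put $p=P/r$.

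\subsection{Weighted filtrations and Kempf theorem}

A \emph{filtration} $x$ of a finite dimensional vector space $A$ is a family of subspaces $x^t=\langle e_i:x_i\geq t\rangle$, $t\in\RR$, where $(e_i)$ is a basis and $x_1\geq x_2\geq\cdots$ are real numbers, the \emph{weights}. We say that the basis \emph{splits} $x$, and that the $x^t$ form the \emph{flag} of $x$. Our weights decrease along the flag, so they are opposite to those of \cite{Za}. Put $\tr x=\sum x_i$ and $\|x\|^2=\sum x_i^2$.

Two flags are always split by a common basis, in which two filtrations $x,y$ become real vectors. This defines $x+y$, the inner product $(x,y)$, the distance $\|x-y\|$ and the relation $x\leq y$. These do not depend on the basis, because
\begin{equation}\label{sum}
(x+y)^t=\sum_u x^u\cap y^{t-u},\qquad x\leq y\iff x^t\subset y^t\ \text{ for all } t .
\end{equation}
A function $N$ on filtrations is \emph{superadditive} if $N(x+y)\geq N(x)+N(y)$.

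\begin{lem}\label{convex}
Let $N$ be a positively homogeneous function on filtrations and let $c>0$. A filtration $x$ maximizes $N-\frac1{2c}\|\cdot\|^2$ if and only if
$$cN(x)=\|x\|^2\qquad\text{and}\qquad cN(y)\leq\|x\|\,\|y\|\ \text{ for all }y .$$
If moreover $N$ is superadditive, then $cN(y)\leq(x,y)$ for all $y$, and $x$ is the only maximizer.
\end{lem}
\begin{pr}
On the ray through $y\neq0$ the maximum is $c\max(N(y),0)^2/2\|y\|^2$, and it is attained at a point where $cN=\|\cdot\|^2$. This gives the equivalence. If $N$ is superadditive, compare $x$ with $x+\epsilon y$ and let $\epsilon\to0^+$ to get $cN(y)\leq(x,y)$. Hence
\begin{equation}\label{strong}
N(y)-\tfrac1{2c}\|y\|^2\leq N(x)-\tfrac1{2c}\|x\|^2-\tfrac1{2c}\|x-y\|^2 ,
\end{equation}
which gives uniqueness.
\end{pr}

Let $\xi\neq0$ be a vector in a representation of $\GL(A)$. We write $x(\xi)$ for its minimal relevant weight, that is, the minimum of $\langle\alpha,x\rangle$ over the torus weights $\alpha$ occurring in $\xi$, computed in any basis splitting $x$. It is superadditive in $x$. Consider a point $([\xi_1],[\xi_2],\ldots)$ of a product of projective spaces of homogeneous representations, polarized by positive rational numbers $(a_1,a_2,\ldots)$. Its Hilbert--Mumford function for $\SL(A)$ is
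$$\mu(x)=\sum a_i\,x(\xi_i)+a\tr x ,$$
where $a$ is chosen so that adding a constant to all the weights does not change $\mu$. The point is semistable if and only if $\mu\leq0$. Otherwise, by Kempf's theorem \cite[Theorem 2.2]{Ke}, $\mu(x)/\|x\|$ attains its maximum on a unique ray. So $\mu-\frac1{2c}\|\cdot\|^2$ has a unique maximizer, the \emph{Kempf filtration}. It is zero for a semistable point, and changing $c$ only rescales it.

\subsection{Definitions and stability of decorated sheaves}

Let $\sF$ be a strict polynomial functor, homogeneous of degree $s\geq1$, such as $\wedge^sA$ or a sum of copies of $A^{\otimes s}$. Let $D$ be a vector bundle on $X$. A \emph{decoration} of type $(\sF,D)$ is a nonzero morphism $\varphi:\sF(E)\to D$ over the open set where $E$ is locally free. For a filtration $\gamma$ of $E_K$ we put
$$\mu(\varphi,\gamma)=\gamma(\varphi)+\frac sr\tr\gamma .$$

Let $A\to H^0(E(l))$ be a linear map whose image spans $E_K$. It gives a map $\varphi_A:\sF(A)\to H^0(D(sl))$, since $E$ is locally free outside codimension $2$. A filtration $x$ of $A$ \emph{generates} a filtration $\gamma$ of $E_K$, where $\gamma^t$ is the span of the image of $x^t$.

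\begin{lem}\label{weights}
\begin{enumerate}
\item If $\gamma\leq\gamma'$, then $\gamma(\varphi)\geq\gamma'(\varphi)$.
\item If $x$ generates $\gamma$, then $x(\varphi_A)=\gamma(\varphi)$.
\end{enumerate}
\end{lem}
\begin{pr}
The torus weights of $\sF(E_K)^\vee$ have nonpositive coordinates, which gives 1. For 2, choose a basis of $A\otimes K$ which splits $x$ and contains a basis of the kernel of $A\otimes K\to E_K$. The remaining vectors map to a basis splitting $\gamma$. The map $\sF(A\otimes K)\to\sF(E_K)$ kills the weight spaces which involve the kernel and is an isomorphism on the others.
\end{pr}

Given $\gamma$, let $E^t\subset E$ be the saturated subsheaf with generic fiber $\gamma^t$. If $\gamma_j>\gamma_{j+1}$, one of these has rank $j$. We denote it by $E_j$ and call it a \emph{step} of $\gamma$. Sums involving $E_j$ run over the steps.

\begin{dfn}\label{decorated}
Fix types $(\sR,D')$ of degree $d$ and $(\sF,D)$ of degree $s$, and $\delta\in\mathbb{Q}[m]$ of degree less than $n$ with positive leading coefficient. A \emph{decorated sheaf} is a triple $(E,\psi,\varphi)$, where $\psi$ and $\varphi$ are decorations of these types and $\mu(\psi,\gamma)\leq0$ for all $\gamma$. We call $\psi$ the \emph{structure}, and we call $\gamma$ \emph{admissible} if $\mu(\psi,\gamma)=0$. Put
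$$M_m(\gamma)=\sum_j(\gamma_j-\gamma_{j+1})\big(P_{E_j}(m)-jp(m)\big)+\delta(m)\mu(\varphi,\gamma).$$
The decorated sheaf is \emph{semistable} if each admissible $\gamma$ satisfies $M_m(\gamma)\leq0$ for $m\gg0$. Either decoration may be absent, and then the terms involving it are omitted everywhere.
\end{dfn}

Cut the chamber $\{t_1\geq\cdots\geq t_r\}\subset\RR^r$ by the hyperplanes on which two weights of $\sF(k^r)$, or two weights of $\sR(k^r)$, agree. We obtain finitely many rational polyhedral cones, faces included. Fix finitely many integral generators for each of them. Given $\gamma$, let $\sigma$ be the cone containing $(\gamma_1,\ldots,\gamma_r)$ in its relative interior. Putting the weights $t\in\sigma$ on the flag of $\gamma$, we get a cone of filtrations, the \emph{cell} of $\gamma$.

On a cell, $\mu(\varphi,\cdot)$ and $\mu(\psi,\cdot)$ are linear forms. They have coefficients in $\frac1r\mathbb{Z}$ and belong to a finite list. The functions $M_m$ and $(\gamma',\cdot)$, for any $\gamma'$, are also linear there. If $\gamma$ is admissible, so is its whole cell, because a nonpositive linear form vanishing at an interior point is zero.

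\begin{ex}
(a) Without $\psi$, and with $\sF(A)$ a sum of copies of $A^{\otimes s}$, we get tensors with their $\delta$-semistability \cite[Definition 1.2.3]{Za}. A holomorphic pair is a decoration $E\to\SO_X$.

(b) A Higgs field $\theta:E\to E\otimes\Omega^1_X$ gives a structure
$$\psi=(\theta\wedge1,\mathrm{id}):(E\otimes\wedge^{r-1}E)\oplus\wedge^rE\longrightarrow\det E\otimes(\Omega^1_X\oplus\SO_X).$$
Its admissible filtrations are those preserved by $\theta$.

(c) Let $G$ be a connected reductive group and choose a closed embedding $G\subset\SL(W)$, with $\dim W=r$. A \emph{principal $G$-sheaf} is a sheaf $E$ together with a $G$-bundle $\mathcal P$ on its locally free locus and an isomorphism $\mathcal P\times^GW\simeq E$ there. Following Schmitt \cite{Sch} and \cite{GLSS}, we encode it by invariants. Let $d$ be a common multiple of $r$ and of the degrees of homogeneous generators of $k[\End W]^G$, where $G$ acts by left multiplication. Let $\sR(A)=k[\Hom(A,W)]^G_d$. Evaluation at the local frames given by $\mathcal P$ defines $\psi:\sR(E)\to\SO_X$.

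(d) The tensor product of two structures is a structure, whose admissible filtrations are those admissible for both. In this way we get principal Higgs sheaves.
\end{ex}

The next lemma is the form in which we use the analysis of $\psi$ in \cite{Sch,GLSS}.

\begin{lem}\label{Gfilt}
The decoration $\psi$ of a principal $G$-sheaf is a structure. Trivialize $\mathcal P$ over $\overline K$. A filtration of $E_K$ of trace zero is admissible if and only if it is given by a real cocharacter of a maximal torus of $G_{\overline K}$.
\end{lem}
\begin{pr}
We work over $\overline K$, where $\psi$ is evaluation at $1\in\End W$. The invariant $\det^{d/r}$ has weight zero and does not vanish at $1$, so $\mu(\psi,\gamma)\leq0$. Equality holds for cocharacters of $G$, since $G$ fixes $\psi$.

Conversely, let $\gamma$ be admissible with integer weights, and let $\lambda$ be a $1$-parameter subgroup of $\SL(W)$ defining it. Then $\lim_{t\to0}\lambda(t)\psi$ exists. The ring $k[\End W]^G$ is integral over the subring generated in degree $d$, so the $\lambda$-orbit of the base point has a limit in its spectrum. There $\det=1$, so the limit lies in $G\backslash\GL(W)$. By \cite[Proposition 2.1.2]{GLSS}, a limit in a homogeneous space with reductive stabilizer is a translate of the original point by the unipotent radical of the parabolic subgroup of $\lambda$. Hence a conjugate of $\lambda$ defining the same filtration fixes the base point, that is, lies in $G$.

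For a general admissible $\gamma$, apply this to the generators $u$ of its cell and to their sum, after scaling them and making them traceless. The sum has the same flag as $\gamma$, so a maximal torus of $G$ preserves this flag. This torus lies in the parabolic subgroup of $G$ defined by each $u$. Therefore it contains a cocharacter defining each $u$, and the lemma follows.
\end{pr}

The scheme-theoretic stabilizer in $G$ of such a flag is a parabolic subgroup. So the flag of an admissible filtration defines a parabolic reduction of $\mathcal P$ over $K$.

\subsection{The Harder--Narasimhan filtration}

A \emph{polynomial filtration} $\Lambda$ is a flag of $E_K$ with weights in $\mathbb{Q}[m]$ which, for $m\gg0$, decrease strictly along the flag. For $m\gg0$ it gives filtrations $\Lambda(m)$, all having the same cell.

\begin{dfn}\label{HNdef}
A polynomial filtration $\Lambda$, with $\Lambda(m)$ admissible for $m\gg0$, is a \emph{Harder--Narasimhan filtration} of $(E,\psi,\varphi)$ if
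\begin{enumerate}
\item $M_m(\Lambda(m))=\|\Lambda(m)\|^2$ for $m\gg0$;
\item each admissible $\gamma$ satisfies $M_m(\gamma)\leq(\Lambda(m),\gamma)$ for $m\gg0$.
\end{enumerate}
\end{dfn}

These are polynomial versions of the variational conditions used by Cornut \cite{Co}. For $\gamma$ refining the flag of $\Lambda$, condition 2 expresses the semistability of the graded object, with the stability condition shifted by $\Lambda$. The decorated sheaf is semistable exactly when $\Lambda=0$ satisfies the definition.

\begin{prop}\label{unique}
There is at most one Harder--Narasimhan filtration $\Lambda$. If $\Lambda(m)=\lambda m^e+O(m^{e-1})$ with $\lambda\neq0$, then $\lambda$ spans the unique ray of admissible filtrations on which the polynomial $M_m(\gamma)/\|\gamma\|$ is maximal.
\end{prop}
\begin{pr}
Let $\Lambda'$ be another one. Condition 2, applied to the finitely many generators of the cell of $\Lambda'$, gives $\|\Lambda'(m)\|^2\leq(\Lambda(m),\Lambda'(m))$ for $m\gg0$. Adding the symmetric inequality we get $\|\Lambda(m)-\Lambda'(m)\|^2\leq0$.

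For $m\gg0$ the linear form $M_m-(\Lambda(m),\cdot)$ is nonpositive on the cell of $\Lambda$ and vanishes at an interior point, so it vanishes on the cell. The cell contains $\lambda$, hence $M_m(\lambda)/\|\lambda\|$ has leading term $\|\lambda\|m^e$. If $\gamma$ spans another ray, then $(\lambda,\gamma)/\|\gamma\|<\|\lambda\|$, and condition 2 concludes the proof.
\end{pr}

Thus $\lambda$ is the leading term filtration in the sense of \cite{HHJ,GHZ}.

\begin{ex}
Take the classical filtration of a torsion free sheaf or of a Higgs sheaf, and give its quotient $\gr_iE$ the weight $p_i-p$, where $p_i=P_{\gr_iE}/\rk\gr_iE$. Condition 1 is clear. By linearity it is enough to check condition 2 for one saturated (Higgs) subsheaf $F$. It then reads $\sum P_{\gr_iF}\leq\sum\rk(\gr_iF)p_i$, which holds because the $\gr_iE$ are semistable. The same argument applies to the filtration of a pair \cite[\S2.2]{Za}, using the corrected polynomials $\overline P_F=P_F-\delta\epsilon(F)$, where $\epsilon(F)=1$ if $\varphi|_F\neq0$ and $\epsilon(F)=0$ otherwise. Indeed, these satisfy $\overline P_F\leq\sum\overline P_{\gr_iF}$.
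\end{ex}

\section{Results on boundedness and convexity}

Fix a bounded family $\cB$ of torsion free sheaves with Hilbert polynomial $P$, and consider decorated sheaves with $E\in\cB$. In this section all constants, including those in $O(\cdot)$, depend only on $X$, $\SO_X(1)$, $\cB$, $\sF$, $\sR$ and $\delta$. We take $m$ so large that the sheaves in $\cB$ are $m$-regular. Put $V=H^0(E(m))$ and
$$h_m(F)=h^0(F(m))-\rk(F)\,p(m).$$

\begin{lem}\label{LPS}
There is $C_0>0$ such that $h_m(F)\leq C_0m^{n-1}$ for all $F\subset E\in\cB$ and $m\gg0$. For every $C$ there is $m_C$ such that the saturated subsheaves $F\subset E\in\cB$ satisfying $h_m(F)\geq-Cm^{n-1}$ for some $m\geq m_C$ form a bounded family.
\end{lem}
\begin{pr}
Let $g$ be the degree of $X$. We use the estimate of Le Potier and Simpson, proved in any characteristic by Langer \cite[Theorem 3.3]{La}. It gives a constant $B_0$ such that $h^0(F)\leq\frac{\rk F}{g^{n-1}n!}[\mu(F)+B_0]_+^n$ for slope semistable $F$ of rank at most $r$ and slope $\mu(F)$. Applying it to the slope Harder--Narasimhan factors of $0\neq F\subset E$, we get
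$$h^0(F(m))\leq\frac{(\rk F-1)[\mu_{\max}(E)+gm+B_0]_+^n+[\mu(F)+gm+B_0]_+^n}{g^{n-1}n!}.$$
Suppose $\mu(F)\leq\mu_0$. For large $m$ this bounds $h_m(F)$ by a polynomial of degree at most $n-1$, whose coefficient of $m^{n-1}$ is at most a constant plus $\mu_0/(n-1)!$. Taking for $\mu_0$ an upper bound of $\mu_{\max}$ on $\cB$ gives the first claim. Taking $\mu_0$ very negative shows that the sheaves in the second claim have slope bounded below. Such saturated subsheaves form a bounded family by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}.
\end{pr}

\subsection{Properties of the maximal filtrations}

Let $\gamma|_V$ be the filtration of $V$ by the spaces $H^0(E^t(m))$. For a parameter $\beta>0$ put
\begin{equation}\label{N}
N_m(\gamma)=\tr(\gamma|_V)-p(m)\tr\gamma+\delta(m)\mu(\varphi,\gamma)+\beta\mu(\psi,\gamma).
\end{equation}
By \eqref{sum} we have $(\gamma+\gamma')|_V\geq\gamma|_V+\gamma'|_V$, so $N_m$ is superadditive. Put $\eta_m(F)=0$ if $F(m)$ is globally generated and $\eta_m(F)=1$ otherwise, and let
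$$N^+_m(\gamma)=N_m(\gamma)+\sum_j(\gamma_j-\gamma_{j+1})\eta_m(E_j).$$
We shall maximize three functions:
$$\Theta_1=N_m-\tfrac12\|\gamma\|^2,\qquad\Theta_2=N_m^+-\tfrac12\|\gamma\|^2,\qquad\Theta_3=N_m-\tfrac1{2p(m)}\big\|\gamma|_V\big\|^2 .$$
The last one is only considered when $\varphi$ is absent, and on the domain $\gamma_1\leq p(m)$. Summing by parts, each of them has the form
\begin{equation}\label{Theta}
\Theta(\gamma)=\sum_j\big(f(\gamma_j)-f(\gamma_{j+1})\big)h(E_j)+\delta(m)\mu(\varphi,\gamma)+\beta\mu(\psi,\gamma)-\tfrac12\|\gamma\|^2 .
\end{equation}
Here $h=h_m+\eta_m$ for $\Theta_2$ and $h=h_m$ otherwise. Also $f(t)=t-\kappa t^2/2p(m)$, with $\kappa=1$ for $\Theta_3$ and $\kappa=0$ otherwise. Note that $f$ is increasing on the weights allowed.

\begin{prop}\label{bounded}
There are constants $\tau,m_1$ and a bounded family $\cB'$ with the following property. If $m\geq m_1$ and $\beta\geq\tau m^{n-1}$, then each $\Theta_i$ attains its maximum. Every maximizer $\gamma$ is admissible, satisfies $\|\gamma\|=O(m^{n-1})$, and has its steps in $\cB'$.
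\end{prop}
\begin{pr}
By Lemma \ref{LPS}, the sum in \eqref{Theta} is at most
$$(C_0m^{n-1}+1)\big(f(\gamma_1)-f(\gamma_r)\big)\leq O(m^{n-1})\|\gamma\|+O(1/m)\|\gamma\|^2 .$$
Since $\mu(\psi,\gamma)\leq0$, we get $\Theta(\gamma)\leq O(m^{n-1})\|\gamma\|-\frac14\|\gamma\|^2$ for large $m$. For fixed $m$ and $\beta$, the restrictions of $\Theta$ to cells form a finite list of continuous functions on closed cones, because $0\leq h^0(E_j(m))\leq P(m)$. So the maximum is attained. As $\Theta(0)=0$, a maximizer $\gamma$ has norm $O(m^{n-1})$. In particular $\gamma_1<p(m)$.

Let $u$ be a generator of the cell of $\gamma$. The derivative of $\Theta$ at $\gamma$ in the direction $u$ vanishes:
$$\sum_j\big(f'(\gamma_j)u_j-f'(\gamma_{j+1})u_{j+1}\big)h(E_j)+\delta(m)\mu(\varphi,u)+\beta\mu(\psi,u)=(\gamma,u).$$
We have $f'(\gamma_j)=1+O(1/m)$ and $h(E_j)=O(m^n)$. Therefore
$$\sum_j(u_j-u_{j+1})h_m(E_j)+\beta\mu(\psi,u)=O(m^{n-1}),$$
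with a constant independent of $\beta$. Each term on the left is bounded above by $O(m^{n-1})$. Hence each one is at least $-Cm^{n-1}$, for a constant $C$.

Take $\tau>rC$. Since $\mu(\psi,u)$ is a nonpositive element of $\frac1r\mathbb{Z}$, it must vanish. This holds for all $u$, so $\gamma$ is admissible. For each step $E_j$, some generator has $u_j-u_{j+1}\geq1$. So $h_m(E_j)\geq-Cm^{n-1}$, and Lemma \ref{LPS} provides $\cB'$.
\end{pr}

From now on $\beta\geq\tau m^{n-1}$, and we enlarge $m_1$ so that the sheaves in $\cB'$ are $m_1$-regular. Being admissible, the maximizers do not depend on $\beta$.

\subsection{The maximal filtrations stabilize}

\begin{prop}\label{stabilizes}
There is $m_2\geq m_1$ with the following property. Let $\Theta$ be $\Theta_1$ or $\Theta_3$, and suppose that it has a unique maximizer $\gamma(m)$ for every $m\geq m_1$. Then, for $m\geq m_2$, the flag of $\gamma(m)$ is constant and its weights are rational functions of $m$ taken from a finite list. For $\Theta_1$ they are polynomials.
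\end{prop}
\begin{pr}
We adapt the finiteness of $m$-types used in \cite[\S2.1]{Za}. Consider an admissible filtration with steps in $\cB'$. Its \emph{type} $\omega$ consists of the cone $\sigma$ of its cell, the polynomials $P_{E_j}$ and the linear form $\mu(\varphi,\cdot)$ on $\sigma$. There are finitely many types.

On a cell of type $\omega$, the function $\Theta$ is a quadratic polynomial in the weights, whose coefficients lie in $\mathbb{Q}(m)$ and depend only on $\omega$. Its Hessian is $-\mathrm{Id}+O(1/m)$ and its linear part is $O(m^{n-1})$. So for large $m$ it has a unique critical point $t_\omega(m)=O(m^{n-1})$ on the span of $\sigma$, with critical value $v_\omega(m)$. Both are rational in $m$, and polynomial if $\kappa=0$. Choose $m_2$ so that the following are independent of $m\geq m_2$: whether $t_\omega(m)$ lies in the relative interior of $\sigma$, and the signs of the differences $v_\omega(m)-v_{\omega'}(m)$.

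Let $m,m'\geq m_2$, and let $\omega,\omega'$ be the types of $\gamma(m),\gamma(m')$. Their weights are $t_\omega(m)$ and $t_{\omega'}(m')$. The flag of $\gamma(m')$ with the weights $t_{\omega'}(m)$ is a filtration, so $v_{\omega'}(m)\leq v_\omega(m)$. By symmetry $v_\omega(m')\leq v_{\omega'}(m')$. Hence both are equalities, and by uniqueness this filtration is $\gamma(m)$.
\end{pr}

\begin{cor}\label{exists}
The Harder--Narasimhan filtration $\Lambda$ exists. Its steps lie in $\cB'$ and its weights belong to a finite list. For $m\geq m_2$, the filtration $\Lambda(m)$ is the maximizer of $\Theta_1$, and
\begin{equation}\label{key}
N_m(\Lambda(m))=\|\Lambda(m)\|^2,\qquad N^+_m(\gamma)\leq\|\Lambda(m)\|\,\|\gamma\|\quad\text{for every filtration }\gamma\text{ of }E_K .
\end{equation}
\end{cor}
\begin{pr}
By Lemma \ref{convex} the maximizer of $\Theta_1$ is unique. By Proposition \ref{stabilizes} it is $\Lambda(m)$ for a polynomial filtration $\Lambda$. Lemma \ref{convex} also gives $N_m(\gamma)\leq(\Lambda(m),\gamma)$, with equality at $\Lambda(m)$. On admissible filtrations with $m$-regular steps we have $N_m=M_m$. So $\Lambda$ satisfies Definition \ref{HNdef}.

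We have $\Theta_2=\Theta_1$ on filtrations with steps in $\cB'$, and both functions attain their maxima on such filtrations. So $\Lambda(m)$ also maximizes $\Theta_2$, and Lemma \ref{convex} gives the inequality in \eqref{key}.
\end{pr}

Taking $\cB=\{E\}$ and using Proposition \ref{unique}, we get the first assertion of Theorem \ref{A}.

\section{Correspondence for decorated sheaves}\label{correspondence}

\subsection{A functor which measures the rank}

Fix a finite surjective morphism $\pi:X\to\PP^n$ with $\pi^*\SO(1)=\SO_X(l_0)$, and coordinates $z_0,\ldots,z_n$ on $\PP^n$. The integer $l$ will always be a multiple of $l_0$. Choose $e\geq1$ so large that the numbers $a=2e+1$ and $J=\binom{n+e}{n}$ satisfy
$$J>1+a+\cdots+a^{n-1}.$$
This is possible because $J$ grows like $e^n$. The $J$ monomials of degree $e$ in $z_0^{2l/l_0},\ldots,z_n^{2l/l_0}$ give sections of $\SO_X(2el)$. Multiplying by them, we define
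$$\mathsf C_l(F)=\operatorname{coker}\big(H^0(F(l))^{\oplus J}\longrightarrow H^0(F(al))\big).$$

Divide the polynomial $\Pi(z)=\prod_{i=0}^{n-1}(z-a^i)$ by $z-J$:
$$\Pi(z)=b+(z-J)\sum_{i=0}^{n-1}b_iz^i .$$
Let $\sigma_h$ be the elementary symmetric functions of $1,a,\ldots,a^{n-1}$. The integers $b_{n-1},\ldots,b_0,b$ are the sums $\sum_{h\leq i}(-1)^h\sigma_hJ^{i-h}$, for $i=0,\ldots,n$. They are positive, because $\sigma_{h+1}\leq\sigma_1\sigma_h<J\sigma_h$. So we can define a $k$-linear functor
$$\sT(F)=H^0(F(l))^{\oplus b}\oplus\bigoplus_{i=0}^{n-1}\mathsf C_{a^il}(F)^{\oplus b_i}.$$
We regard $H^0(F(l))$ as the first summand of $\sT(F)$. Put $c=\Pi(a^n)\,g\,l^n/n!$, where $g$ is the degree of $X$.

On a curve we can take $e=1$, and then $\sT(F)=H^0(F(l))\oplus H^1(F(-l))$ for $l\gg0$. The idea of prescribing a dimension function by adding cohomology of positive degree was suggested by the supernatural bundles of \cite{ES}.

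\begin{lem}\label{functor}
Let $\mathcal C$ be a bounded family of coherent sheaves and let $\epsilon>0$. For $l\gg0$:
\begin{enumerate}
\item $\sT$ is right exact on short exact sequences with terms in $\mathcal C$;
\item $\dim\sT(F)=c\rk F$ for torsion free $F\in\mathcal C$;
\item $\dim\sT(F)\leq c(\rk F+\epsilon)$ for all $F\in\mathcal C$.
\end{enumerate}
In particular $\sT$ is exact on short exact sequences of torsion free sheaves in $\mathcal C$.
\end{lem}
\begin{pr}
Enlarge $\mathcal C$ by the torsion subsheaves of its members and the quotients by them. It remains bounded. Statement 1 follows from Serre vanishing and the snake lemma.

There is $t$ such that, for all torsion free $F\in\mathcal C$, the sheaf $\pi_*F$ embeds in a sum of copies of $\SO_{\PP^n}(t)$. Sections of $F(l)$ then become vectors of forms of degree $t+l/l_0$, which is less than $2l/l_0$ for large $l$. The products of such forms with different monomials in the $z_i^{2l/l_0}$ have no monomial in common. So the map defining $\mathsf C_l(F)$ is injective. The same holds for $a^il$, hence
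$$\dim\sT(F)=bP_F(l)+\sum_ib_i\big(P_F(a^{i+1}l)-JP_F(a^il)\big).$$
In this expression the term of degree $h$ of $P_F(l)$ gets multiplied by $\Pi(a^h)$, which is zero for $h<n$. This proves 2.

If $F\in\mathcal C$ is a torsion sheaf, then $\dim\sT(F)=O(l^{n-1})$, which is at most $\epsilon c$ for large $l$. Together with 1 and 2 this gives 3. The last assertion follows by counting dimensions.
\end{pr}

\subsection{Parameter space and Kempf function}

The following is a variant of the construction of \'Alvarez-C\'onsul and King \cite{ACK}, with $\sT(E)$ in the place of $H^0(E(l))$. Let $H=\sT(\SO_X(-m))$. Fix a vector space $T$ of dimension $cr$ and an isomorphism $T\simeq\sT(E)$. A section $v\in V=\Hom(\SO_X(-m),E)$ gives a linear map $\sT(v):H\to T$. On the first summand this is multiplication by $v$, so $V$ embeds in $\Hom(H,T)$. The projection $T\to H^0(E(l))$ gives maps $\varphi_T$ and $\psi_T$. We obtain a point $(V,[\varphi_T],[\psi_T])$ of
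$$Y_{m,l}=\operatorname{Gr}\big(P(m),\Hom(H,T)\big)\times\PP\Hom\big(\sF(T),H^0(D(sl))\big)\times\PP\Hom\big(\sR(T),H^0(D'(dl))\big).$$
We polarize $Y_{m,l}$ by $(1,\delta(m),\beta)$, where $\beta=P(m)/2d$.

For $l\gg0$ this point determines $E$, and it determines $\varphi$ and $\psi$ up to scalars. Indeed, the kernel of $V\otimes H^0(\SO_X(l-m))\to T$ generates the kernel of $V\otimes\SO_X(l-m)\to E(l)$. The image is the summand $H^0(E(l))$, which generates $E(l)$, so the restrictions of $\varphi_T,\psi_T$ to it determine $\varphi,\psi$.

For $V'\subset V$, let $V'H\subset T$ be the image of $V'\otimes H$. A filtration $x$ of $T$ induces the filtration
$$y^t=\{v\in V:vH\subset x^t\}$$
of $V$, and the minimal relevant weight of the Pl\"ucker vector of $V$ is $\tr y$. Let $\gamma'$ be the filtration of $E_K$ generated by $x$. By Lemma \ref{weights}, the Hilbert--Mumford function is
\begin{equation}\label{HM}
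\mu(x)=\tr y+\delta(m)\gamma'(\varphi)+\beta\gamma'(\psi)-\frac qc\tr x,\qquad q=p(m)-\frac{s\delta(m)+d\beta}{r}.
\end{equation}

\begin{lem}\label{expansion}
Fix $m$ and $\epsilon>0$. For $l\gg0$ the following holds for all $E\in\cB$ and $V'\subset V$. Let $F$ be the image of $V'\otimes\SO_X(-m)\to E$. Then $\dim V'H\geq c(\rk F-\epsilon)$. If $F$ is saturated, then $\dim V'H=c\rk F$.
\end{lem}
\begin{pr}
The kernels, images and cokernels of the maps $V'\otimes\SO_X(-m)\to E$ form a bounded family, because $m$ is fixed. By right exactness, $T/V'H=\sT(E/F)$. Now apply statements 2 and 3 of Lemma \ref{functor} to $E/F$.
\end{pr}

\subsection{Proof of Theorem \ref{A}: Kempf filtration is Harder--Narasimhan filtration}

Put $\nu=\|\Lambda(m)\|$. We have $\nu=O(m^{n-1})$, while $\beta$ and $q$ grow like positive multiples of $m^n$. Fix $m\geq m_2$ so large that $\beta\geq\tau m^{n-1}$ and that $q>\nu$ for all our decorated sheaves. Put $\epsilon=1/(2rq)$. Take $l$ so large that Lemma \ref{expansion} holds, and that Lemma \ref{functor} holds for $\cB$, $\cB'$ and the quotients of their members by one another.

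We first prove that every filtration $x$ of $T$ satisfies
\begin{equation}\label{upper}
\mu(x)\leq\nu\,\|x\|/\sqrt c .
\end{equation}
Let $y,\gamma'$ be as in \eqref{HM}. Let $\gamma$ be the filtration of $E_K$ generated by $y$, with saturated subsheaves $E^t$.

\medskip\noindent\textbf{Step 1.} If $v\in y^t$, then $x^t$ contains the product of $v$ with a nonzero section of $\SO_X(l-m)$. So $\gamma\leq\gamma'$. By Lemma \ref{weights} and the definition of $q$,
\begin{equation}\label{step1}
\mu(x)\leq N_m(\gamma)-\big(\tr(\gamma|_V)-\tr y\big)-q\Big(\frac{\tr x}c-\tr\gamma\Big).
\end{equation}

\noindent\textbf{Step 2.} Let $B\subset\RR$ be the set of those $t$ for which $y^t$ does not generate the sheaf $E^t(m)$. It is a finite union of bounded intervals, of total length $|B|$. If $t\in B$, then either $y^t\neq H^0(E^t(m))$ or $E^t(m)$ is not globally generated. So, for all $t$,
$$h^0(E^t(m))-\dim y^t+\eta_m(E^t)\geq\mathbf 1_B(t).$$
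Integrating over $t$ gives $\tr(\gamma|_V)-\tr y+N^+_m(\gamma)-N_m(\gamma)\geq|B|$. With \eqref{key} and \eqref{step1} we get
\begin{equation}\label{step2}
\mu(x)\leq\nu\|\gamma\|-|B|-q\Big(\frac{\tr x}c-\tr\gamma\Big).
\end{equation}

\noindent\textbf{Step 3.} Since $x^t\supset y^tH$, Lemma \ref{expansion} gives
$$\dim x^t\geq c\rk E^t-\epsilon c\,\mathbf 1_B(t).$$
Divide the weights $x_1\geq\cdots\geq x_{cr}$ into $r$ consecutive blocks of size $c$, and let $\bar x_j$ be the average of the $j$-th block. If $t\leq\gamma_j$, then $\rk E^t\geq j$, so at most $\epsilon c\,\mathbf 1_B(t)$ weights of the $j$-th block are smaller than $t$. Integrating over $t\leq\gamma_j$, the sum of $\max(\gamma_j-x_i,0)$ over this block is at most $\epsilon c|B|$. Hence
$$w_j:=\bar x_j-\gamma_j+\epsilon|B|\geq0,\qquad j=1,\ldots,r .$$
Let $w=w_1+\cdots+w_r$. By the Cauchy--Schwarz inequality $\|\bar x\|\leq\|x\|/\sqrt c$, so
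$$\|\gamma\|\leq\frac{\|x\|}{\sqrt c}+w+r\epsilon|B|,\qquad\frac{\tr x}c-\tr\gamma=w-r\epsilon|B| .$$
Substituting in \eqref{step2},
$$\mu(x)\leq\frac{\nu\|x\|}{\sqrt c}-(q-\nu)w-\big(1-r\epsilon(q+\nu)\big)|B| .$$
The last two terms are nonpositive by the choice of $m$ and $\epsilon$. This proves \eqref{upper}.

\medskip\noindent\textbf{Step 4.} Now let $E^t$ be the subsheaves of $\Lambda(m)$, and define $x_\Lambda^t=\sT(E^t)\subset T$. By Lemma \ref{functor}, the weights of $x_\Lambda$ are those of $\Lambda(m)$, each repeated $c$ times. So $\|x_\Lambda\|=\sqrt c\,\nu$. For this filtration $\gamma'=\Lambda(m)$, and $y\geq\Lambda(m)|_V$ by functoriality. Then \eqref{HM} and \eqref{key} give $\mu(x_\Lambda)\geq N_m(\Lambda(m))=\nu^2$. Together with \eqref{upper}, this says that
$$c\mu(x_\Lambda)=\|x_\Lambda\|^2\qquad\text{and}\qquad c\mu(x)\leq\|x_\Lambda\|\,\|x\|\ \text{ for all }x .$$
By Lemma \ref{convex}, $x_\Lambda$ is the Kempf filtration.\ \rule{0.5em}{0.5em}

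\medskip
Recall that the Hesselink strata are the loci where the weights of the Kempf filtration are constant, $c$ being fixed.

\begin{cor}\label{strata}
For $l\gg m\gg0$, a decorated sheaf with $E\in\cB$ is semistable if and only if its point in $Y_{m,l}$ is GIT semistable. Two such points lie in the same Hesselink stratum if and only if the Harder--Narasimhan filtrations have the same weights, counted with multiplicity.
\end{cor}
\begin{pr}
By Corollary \ref{exists} only finitely many polynomials occur as weights, and for $m\gg0$ they are distinguished from each other and from zero by their values at $m$. Now apply Theorem \ref{A}.
\end{pr}

\section{Gieseker's embedding for principal sheaves}

In this section $(E,\psi)$ is a principal $G$-sheaf and $\varphi$ is absent. Gieseker's embedding \cite[\S1.2.3]{Za} associates to it the point
$$([\det],[\psi_V])\in\PP\Hom\big(\wedge^rV,H^0(\SO_X(rm))\big)\times\PP\Hom\big(\sR(V),H^0(\SO_X(dm))\big),$$
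acted on by $\SL(V)$. The moduli spaces of \cite{Sch,GLSS} are built from points of this kind. We allow any rational polarization
\begin{equation}\label{giespol}
(a_1,a_2)=\Big(p(m)-\frac{d\beta}r,\ \beta\Big),\qquad\tau m^{n-1}\leq\beta<\frac{P(m)}d ,
\end{equation}
with $\tau$ as in Proposition \ref{bounded}. This includes the usual ratio $a_2/a_1=r\beta/(P(m)-d\beta)$ for a stability parameter $\beta=\beta(m)$ of degree $n-1$ with large leading coefficient.

\subsection{The $m$-Kempf filtration stabilizes with $m$}

\begin{prop}\label{gies}
For $m\geq m_1$ the function $\Theta_3$ has a unique maximizer $\Gamma(m)$, and the Kempf filtration of $V$ is $\Gamma(m)|_V$. Moreover $\|\Gamma(m)-\Lambda(m)\|=O(m^{-1/2})\,\|\Lambda(m)\|$.
\end{prop}
\begin{pr}
Write $p=p(m)$ and $f(t)=t-t^2/2p$. Let $x$ be a filtration of $V$, generating $\gamma$. By Lemma \ref{weights}, $\mu(x)=\tr x-a_1\tr\gamma+\beta\gamma(\psi)$. So the Kempf filtration, with $c=p$, is the maximizer of
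$$\Omega(x)=\sum_if(x_i)-a_1\tr\gamma+\beta\gamma(\psi).$$
The last two terms are nonincreasing in $\gamma$.

Let $x$ be the maximizer. Then $x_1\leq p$, since otherwise replacing each $x_i$ by $\min(x_i,p)$ would increase $\Omega$. The filtration $\gamma|_V\geq x$ also generates $\gamma$ and has weights at most $p$, where $f$ is strictly increasing. So $x=\gamma|_V$.

For any $\gamma$ with $\gamma_1\leq p$, the filtration generated by $\gamma|_V$ is at most $\gamma$. Hence $\Omega(\gamma|_V)\geq\Theta_3(\gamma)$, with equality if $\gamma|_V$ generates $\gamma$. It follows that $\Omega$ and $\Theta_3$ have the same maximum, and that $\gamma|_V$ is the Kempf filtration for every maximizer $\gamma$ of $\Theta_3$. The steps of such a $\gamma$ are $m$-regular, so $\gamma|_V$ determines $\gamma$. This gives uniqueness.

For filtrations with steps in $\cB'$ we have $\Theta_3(\gamma)-\Theta_1(\gamma)=O(1/m)\|\gamma\|^2$. Using \eqref{strong} and $\Theta_3(\Gamma(m))\geq\Theta_3(\Lambda(m))$, we get
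$$\tfrac12\|\Gamma(m)-\Lambda(m)\|^2\leq\Theta_1(\Lambda(m))-\Theta_1(\Gamma(m))\leq O(1/m)\big(\|\Gamma(m)\|^2+\|\Lambda(m)\|^2\big),$$
which gives the last claim.
\end{pr}

Part 1 of Theorem \ref{B} follows from Propositions \ref{bounded}, \ref{stabilizes} and \ref{gies}, together with Lemma \ref{Gfilt}.

\begin{rem}\label{sheaves}
The proof also applies to a sheaf without decorations, with $a_1=p$. Let $\Gamma^i$ be the weight of $\gr_iE$ in $\Gamma(m)$, and let $p_i=P_{\gr_iE}/\rk\gr_iE$. Then $\Theta_3=\sum_i\rk(\gr_iE)\big(p_if(\Gamma^i)-p\Gamma^i\big)$. Varying $\Gamma^i$ gives $f'(\Gamma^i)=p/p_i$, so the $p_i$ decrease strictly. Raising slightly the weight of a saturated subsheaf $F\subset\gr_iE$ gives $P_F(m)f'(\Gamma^i)\leq p\rk F$ for $m\gg0$, so $\gr_iE$ is semistable. We recover the main theorem of \cite{Za}, in any characteristic.
\end{rem}

\subsection{Kempf filtration is the canonical reduction on curves}

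Let $X$ be a curve, so that parabolic reductions over $K$ extend to $X$. Fix a maximal torus $S$ and a Borel subgroup $B_G\supset S$ of $G$. Let $\mathfrak t=X_*(S)_\RR\oplus\RR$, where the second summand acts on $W$ by scalars. The weights $\chi_1,\ldots,\chi_r$ of $W$ span $\mathfrak t^*$, and $(u,v)=\sum\chi_i(u)\chi_i(v)$.

Consider a reduction of $\mathcal P$ to a parabolic subgroup $Q\supset B_G$, with Levi subgroup $L\supset S$. Write $\mathfrak t=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the common kernel of the roots of $L$ and $\mathfrak s$ is the span of its coroots. Every parabolic reduction can be refined to $B_G$ \cite{DS}. Such a refinement has a degree $\bd\in X_*(S)$, where $\chi(\bd)$ is the degree of the line bundle associated to the character $\chi$. The component $\bd_Q\in\mathfrak z$ of $\bd$ does not depend on the refinement. Behrend's theorem (\cite{Be}, see also \cite[Theorem 2.3.3]{Sc}) says that there is exactly one reduction, the \emph{canonical} one, such that
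\begin{enumerate}
\item[(i)] the associated $L$-bundle is semistable, that is, $\chi(\bd)\leq0$ for every refinement and every $L$-dominant $\chi$ in the span of the roots of $L$;
\item[(ii)] $\alpha(\bd_Q)>0$ for every root $\alpha$ of the unipotent radical of $Q$.
\end{enumerate}
The following proves part 2 of Theorem \ref{B}.

\begin{prop}
For $m\geq m_2$, both $\Gamma(m)$ and $\Lambda(m)$ define the canonical reduction.
\end{prop}
\begin{pr}
Let $\gamma$ be $\Gamma(m)$ or $\Lambda(m)$, and let $\Theta,f,\kappa$ be as in \eqref{Theta} accordingly. The reduction defined by $\gamma$ does not depend on $m$, so we may take $m$ as large as we wish. Regard $\gamma$ as a dominant element of $\mathfrak t$, with parabolic subgroup $Q$. Then $\gamma\in\mathfrak z$.

Choose a refinement to $B_G$, of degree $\bd$. Through it, every dominant $\lambda\in\mathfrak t$ defines an admissible filtration of $E$. Since $\deg E=0$, Riemann--Roch gives $h_m(F)\geq\deg F$, with equality for $m$-regular $F$. So, for dominant $\lambda$ near $\gamma$,
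$$\Theta(\lambda)\geq\sum_if(\chi_i(\lambda))\,\chi_i(\bd)-\tfrac12\|\lambda\|^2,$$
with equality at $\lambda=\gamma$. If $u\in\mathfrak t$ is $L$-dominant, then $\gamma+\epsilon u$ is dominant for small $\epsilon>0$. As $\gamma$ maximizes $\Theta$, differentiating the right hand side gives
\begin{equation}\label{first}
\langle u,\bd\rangle\leq(u,\gamma),\qquad\text{where}\quad\langle u,v\rangle=\sum_if'(\chi_i(\gamma))\,\chi_i(u)\chi_i(v).
\end{equation}

The form $\langle\,,\rangle$ is positive definite. It is invariant under the Weyl group of $L$, which fixes $\gamma$ and permutes the $\chi_i$. So $\langle\alpha^\vee,\cdot\rangle$ is a positive multiple of $\alpha$ for each root $\alpha$ of $L$. The same is true of $(\,,)$, and $\mathfrak z$ is orthogonal to $\mathfrak s$ for both forms. Any $\chi$ as in (i) equals $\langle u,\cdot\rangle$ for an $L$-dominant $u\in\mathfrak s$. Then \eqref{first} gives $\chi(\bd)\leq(u,\gamma)=0$, which is (i).

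Applying \eqref{first} to $\pm u$, we get $\langle u,\bd_Q\rangle=(u,\gamma)$ for $u\in\mathfrak z$. For $u\in\mathfrak s$ both sides vanish. Since $f'(t)=1-\kappa t/p(m)$, this identity can be written as
$$\sum_i\Big(1+\frac{\kappa\,\chi_i(\bd_Q)}{p(m)}\Big)\chi_i(u)\chi_i(\gamma)=(u,\bd_Q)\qquad\text{for all }u\in\mathfrak t .$$
For large $m$ this is a nonsingular linear system for $\gamma$, and its solution tends to $\bd_Q$ as $m\to\infty$.

Let $\alpha$ be a root of the unipotent radical of $Q$. Then $\alpha(\gamma)>0$ for all large $m$, hence $\alpha(\bd_Q)\geq0$. If $\alpha(\bd_Q)=0$, the system is invariant under the reflection in $\alpha$. So is its unique solution, which means that $\alpha(\gamma)=0$. This contradiction proves (ii).
\end{pr}

\subsection{Dimension $2$ and beyond}

We prove part 3 of Theorem \ref{B}. Let $X=(\PP^1)^n$ with $n\geq2$, polarized by $\SO(1,\ldots,1)$. Let
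$$L_1=\SO(1,\ldots,1),\qquad L_2=\SO(n,0,\ldots,0),\qquad E=L_1\oplus L_2\oplus L_2^{-1}\oplus L_1^{-1},$$
with the symplectic form pairing $L_i$ with $L_i^{-1}$. Put $z=m+1$. The Hilbert polynomials $A_i$ of $L_i$ and $B_i$ of $L_i^{-1}$ are
$$A_1=(z+1)^n,\quad B_1=(z-1)^n,\quad A_2=(z+n)z^{n-1},\quad B_2=(z-n)z^{n-1}.$$
The diagonal torus of $\operatorname{Sp}_4$ acts on this principal bundle. By uniqueness it preserves $\Lambda(m)$ and $\Gamma(m)$. So these filtrations give $L_i^{\pm1}$ a weight $t\pm\lambda_i$, and they are critical points of $\Theta_1$ and $\Theta_3$ in the variables $t,\lambda_1,\lambda_2$.

For $\Theta_1$ we find $\lambda_i=(A_i-B_i)/2$, that is,
$$\lambda_1=nz^{n-1}+\tbinom n3z^{n-3}+\cdots,\qquad\lambda_2=nz^{n-1}.$$
If $n=2$, the Harder--Narasimhan flag is $0\subset L_1\oplus L_2\subset E$. If $n\geq3$, it is a complete flag beginning with $L_1$.

On the other hand, $\Theta_3=\sum_i\big(A_if(t+\lambda_i)+B_if(t-\lambda_i)\big)-4pt$, which gives
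$$\lambda_i=(p-t)\,\frac{A_i-B_i}{A_i+B_i},\qquad p-t>0 .$$
Writing $1/z=\tanh\vartheta$, we have
$$0<\frac{A_1-B_1}{A_1+B_1}=\tanh(n\vartheta)<n\tanh\vartheta=\frac{A_2-B_2}{A_2+B_2}.$$
So, for all $m\gg0$, the Kempf flag in Gieseker's embedding is a complete flag beginning with $L_2$. This finishes the proof of Theorem \ref{B}.\ \rule{0.5em}{0.5em}

\begin{rem}\label{pairs}
The same effect occurs for holomorphic pairs, even on a curve. On $\PP^1$ let $E=\SO(1)\oplus\SO\oplus\SO(-1)$, let $\varphi$ be the projection to $\SO$, and let $\delta=1$. The corrected Hilbert polynomials of the summands are $m+2$, $m$ and $m$, so the Harder--Narasimhan flag is $0\subset\SO(1)\subset E$.

In Gieseker's embedding the polarization is $(m+\frac23,1)$. As in Proposition \ref{gies}, the Kempf filtration has the form $\gamma|_V$. It is invariant under rescaling the summands, so $\gamma$ gives a weight $t_i$ to each $\SO(i)$. These weights maximize $\sum_i\big((m+1+i)f(t_i)-(m+\frac23)t_i\big)-t_0$. Hence $f'(t_1),f'(t_0),f'(t_{-1})$ are the three different numbers
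$$\frac{m+2/3}{m+2}<\frac{m+5/3}{m+1}<\frac{m+2/3}{m},$$
and the Kempf flag is complete. So the identification for pairs stated at the end of \cite[\S2.2]{Za} needs a further hypothesis in Gieseker's embedding. In $Y_{m,l}$ it holds without one, by Theorem \ref{A}.
\end{rem}

\end{document}
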